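# A short self-contained proof of the growth rate of Gijswijt's sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Pol proved that each $n\ge4$ first occurs in Gijswijt's sequence at position $2\uparrow2\uparrow3\uparrow\cdots\uparrow(n-2)\uparrow\alpha$, with $n-2<\alpha<n-1$. We give a short proof directly from the definition. We write the relevant prefix explicitly in terms of the ruler function. One lemma on repetitions then gives both the recursive structure of the sequence and the main counting estimate.

## 1. Introduction

The *curling number* $\operatorname{cn}(P)$ of a nonempty word $P$ is the largest $k$ such that $P$ ends in a $k$-th power $Y^k=Y\cdots Y$ with $Y$ nonempty. For the empty word we put $\operatorname{cn}(\varepsilon)=1$. Capital letters denote words, and $|P|$ is the length of $P$.

For $m\ge1$, let $A^{(m)}$ be the infinite sequence in which each term equals $\max(m,\operatorname{cn}(P))$, where $P$ is the word formed by all earlier terms. *Gijswijt's sequence* is
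$$A^{(1)}=1,1,2,1,1,2,2,2,3,1,\dots$$
Let $g(n)$ be the position of its first $n$. We write $\uparrow$ for exponentiation, associated to the right.

**Theorem 1** (van de Pol [2]). *For every $n\ge4$ there is a real $\alpha\in(n-2,n-1)$ such that*
$$g(n)=2\uparrow\bigl(2\uparrow3\uparrow\cdots\uparrow(n-2)\uparrow\alpha\bigr).$$

We prove it in a sharper form. Define increasing continuous functions by
$$E_2(x)=2^x,\qquad E_{m+1}(x)=E_m(m^x).$$
The tower in Theorem 1 is then $E_{n-2}\bigl((n-2)^\alpha\bigr)$.

**Theorem 2.** *Let $n\ge4$ and $h=(n-2)^{n-1}-(n-3)$. Then $n$ occurs in Gijswijt's sequence, and*
$$E_{n-2}(h-1)<g(n)<E_{n-2}(h+1).$$

Theorem 1 follows by the intermediate value theorem, because $(n-2)^{n-2}\le h-1$ and $h+1\le(n-2)^{n-1}$.

### Previous work

Van de Bult, Gijswijt, Linderman, Sloane and Wilks [1] introduced the sequences $A^{(m)}$. By a lengthy case analysis, they proved that $A^{(m)}$ is built from repeated blocks and from "glue" strings whose concatenation is $A^{(m+1)}$. They deduced that every positive integer occurs in $A^{(1)}$, and they conjectured the tower growth of $g$.

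The only earlier proof of Theorem 1 that I know is van de Pol's [2]. It takes the structure theorem of [1] as input and adds twelve lemmas and two propositions. Its bound on block lengths uses tabulated values from [1] and the numerical evaluation of an infinite product.

### What is new

The contribution is the proof, which uses no result from [1] or [2].

- One short argument, Lemma 4, replaces both the case analysis behind the structure theorem [1, §3] and the hardest combinatorial step of [2], its Lemma 13.
- We construct only the finite prefixes that end at the first $n$. So we need no separate arguments that glue strings are finite or that first occurrences lie at ends of blocks.
- The analysis of block lengths in [2, §5] is replaced by a trivial product bound.

Several ideas come from the earlier papers. Proposition 5 is an explicit form of the structure found in [1] and [2, Lemma 5]; a closely related reconstruction by "promotion" is stated without proof in [1]. The rotation step in its proof comes from the first lemma of [1, §3]. Counting prefixes by their digits, as in Lemma 3(a) and Proposition 6, is van de Pol's idea [2, §4]. He also observed that the interval for $\alpha$ can be narrowed by making one count exact [2, Remark 21], so I claim no priority for that sharpening. Power-freeness of the ruler sequence, which underlies the first case of Lemma 4, is classical; see [3].

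## 2. The construction

Fix $n\ge4$. For $m=n,n-1,\dots,1$ we construct a prefix $W_m$ of $A^{(m)}$ that ends at the first $n$ of that sequence. Then $g(n)=|W_1|$. The word $W_n$ is the single letter $n$.

Let $1\le m<n$, put $q=m+1$, and suppose that $W_q$ has been constructed. Its last letter occurs nowhere else in it, so $\operatorname{cn}(W_q)=1$. List the prefixes of $W_q$ with curling number at most $m$, in order of increasing length:
$$\varepsilon=T_0,\ T_1,\ \dots,\ T_t=W_q .$$
Here $t\ge1$, and no $T_j$ contains the letter $m$.

"Digit" will always mean digit in base $q$. For a nonzero integer $i$, let $v(i)$ be the largest $e$ with $q^e\mid i$. This is the *ruler function*. Whether or not $q$ is prime,
$$v(i)>v(j)\quad\Longrightarrow\quad i\pm j\ne0\ \text{ and }\ v(i\pm j)=v(j).\tag{1}$$

For $0\le N\le q^t$ define the word
$$P_N=m\,T_{v(1)}\;m\,T_{v(2)}\;\cdots\;m\,T_{v(N)},$$
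with $P_0=\varepsilon$. It contains exactly $N$ letters $m$. We call the word $T_{v(i)}$ that follows the $i$-th of these letters the *$i$-th gap*.

We shall show that $W_m=P_{q^t}$. The first lemma exhibits some powers, and the second restricts which powers can occur.

**Lemma 3.** *Let $1\le N\le q^t$.*

*(a) If $N$ has a digit $k\ge1$, then $P_N$ ends in a $k$-th power.*

*(b) If $0\le e<v(N)$, then $P_{N-1}\,m\,T_e$ ends in a $q$-th power.*

*Proof.* In (a), choose $e$ so that $k$ is the digit of $q^e$ in $N$. In both parts put $Z_i=m\,T_{\min(e,v(i))}$. This word depends only on $i$ modulo $q^e$, so any $jq^e$ consecutive words $Z_i$ form a $j$-th power. Also $Z_i=m\,T_{v(i)}$ unless $q^{e+1}\mid i$.

In (a), the interval $(N-kq^e,N]$ contains no multiple of $q^{e+1}$. Hence $P_N$ ends in $Z_{N-kq^e+1}\cdots Z_N$.

In (b), the only multiple of $q^{e+1}$ in $(N-q^{e+1},N]$ is $N$, and $Z_N=m\,T_e$. Hence $P_{N-1}\,m\,T_e$ ends in $Z_{N-q^{e+1}+1}\cdots Z_N$. ∎

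**Lemma 4.** *Suppose that $P_N$ ends in $Y^k$, where $k\ge2$ and $Y$ contains the letter $m$. Then at least one of the following holds:*

*(i) $N$ has a digit that is at least $k$;*

*(ii) $q\mid N$ and $k=2\le m$.*

*In particular, $k\le m$.*

*Proof.* Let $d\ge1$ be the number of letters $m$ in $Y$. Then $kd\le N$, and
$$Y=V\;m\,T_{v(N-d+1)}\cdots m\,T_{v(N)}$$
for a word $V$ that contains no $m$.

*Case 1: $V$ is empty.* The last $kd$ gaps repeat with period $d$. Since the $T_j$ are distinct, $v$ has period $d$ on the integer interval $I=(N-kd,N]$.

Put $e=v(d)$, and suppose that some $i\in I$ has $v(i)>e$. Since $k\ge2$, one of $i\pm d$ lies in $I$. But $v(i\pm d)=e$ by (1), which contradicts periodicity.

So $I$ contains no multiple of $q^{e+1}$. The remainder of $N$ modulo $q^{e+1}$ is therefore at least $kd\ge kq^e$, which gives (i).

*Case 2: $V$ is nonempty.* The gap in which the last two copies of $Y$ meet is
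$$T_{v(N-d)}=T_{v(N)}V.\tag{2}$$
Hence $v(N-d)>v(N)$. Apply (1) to $N-2d=2(N-d)-N$. This shows that $N-2d$ is nonzero, hence positive, and that
$$v(N-2d)=v(N).\tag{3}$$
The initial $V$ of the second-to-last copy of $Y$ is a suffix of the $(N-2d)$-th gap. By (3), $V$ is a suffix of $T_{v(N)}$. The three assertions in (ii) now follow:

- $T_{v(N)}$ is nonempty, so $q\mid N$.
- By (2), $T_{v(N-d)}$ ends in $VV$. Its curling number is at most $m$, so $m\ge2$.
- A third copy of $Y$ would make the $(N-2d)$-th gap equal to $T_{v(N)}V$, contrary to (3). So $k=2$. ∎

## 3. Structure and counting

**Proposition 5.** *The word $W_m:=P_{q^t}$ is a prefix of $A^{(m)}$ and ends at the first $n$ of that sequence.*

*Proof.* The last gap is $W_q$, and all other gaps are proper prefixes of $W_q$. So $n$ occurs in $P_{q^t}$ exactly once, at the end. It remains to check that each letter obeys the rule defining $A^{(m)}$.

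Consider a suffix $Y^k$ of $P_N$ with $k\ge2$ and $Y$ nonempty. If $Y$ contains $m$, then $k\le m$ by Lemma 4. Otherwise $Y^k$ is a suffix of $T_{v(N)}$, and again $k\le m$. Therefore
$$\operatorname{cn}(P_N)\le m\qquad(0\le N\le q^t).\tag{4}$$
The word preceding any letter $m$ is some $P_N$, so all letters $m$ obey the rule.

Any other letter $a$ is preceded by a word $P=P_{N-1}\,m\,U$, where $Ua$ is a prefix of $T_{v(N)}$. Since $Ua$ is then a prefix of $A^{(q)}$, we have $a=\max(q,\operatorname{cn}(U))$. It suffices to show that $\operatorname{cn}(P)=a$.

*Lower bound.* If $\operatorname{cn}(U)\ge q$, then $\operatorname{cn}(P)\ge\operatorname{cn}(U)=a$. Otherwise $U=T_e$ for some $e<v(N)$, and Lemma 3(b) gives $\operatorname{cn}(P)\ge q=a$.

*Upper bound.* Let $P$ end in $Y^k$, with $k\ge2$ and $Y$ nonempty. If $Y$ contains no $m$, then $k\le\operatorname{cn}(U)\le a$. Otherwise write $Y=XmU$. Then
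$$Y^k=X\,(mUX)^{k-1}\,mU,$$
so $P_{N-1}$ ends in a $(k-1)$-th power. By (4), $k\le m+1\le a$. ∎

By downward induction, all of $W_n,\dots,W_1$ exist. For $2\le m\le n$, let $c_m$ be the number of proper prefixes of $W_m$, including $\varepsilon$, with curling number less than $m$. In the construction of $W_m$ we thus have
$$t=c_{m+1}.$$
The word $W_{n-1}$ consists of $n$ letters $n-1$ followed by one letter $n$. Hence $c_{n-1}=n-1$.

**Proposition 6.** *For $2\le m<n$,*
$$m^{c_{m+1}-1}<c_m\le m^{c_{m+1}}.\tag{5}$$
*If $n\ge5$, then $c_{n-2}=h$.*

*Proof.* A prefix counted by $c_m$ is followed in $A^{(m)}$ by the letter $m$. It therefore equals $P_N$ for some $0\le N<q^t$. By Lemma 3(a), $N$ has no digit $m$. Call the $m^t$ integers in $[0,q^t)$ with no digit $m$ *candidates*. We have shown that $c_m\le m^t$.

If $N$ is a candidate and $q\nmid N$, then $P_N$ ends in the letter $m$. Lemma 4 then shows that $P_N$ does not end in an $m$-th power. There are $(m-1)m^{t-1}\ge m^{t-1}$ such candidates, and $P_0$ is also counted. Hence $c_m>m^{t-1}$.

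Finally let $m=n-2\ge3$. Then $t=m+1$, and for $j\le m$ the word $T_j$ consists of $j$ letters $q$. Let $N\ge1$ be a candidate. Neither alternative of Lemma 4 can hold with $k=m$, so $P_N$ ends in an $m$-th power exactly when $T_{v(N)}$ does. This happens exactly when $v(N)=m$, that is, for the candidates $q^m,2q^m,\dots,(m-1)q^m$. Hence $c_m=m^{m+1}-(m-1)=h$. ∎

## 4. Proof of Theorem 2

**The case $n=4$.** Here $h=7$, and the claim is $2^6<g(4)<2^8$. It holds because $g(4)=220$.

This well-known value can be checked by hand from the construction. We have $W_3=33334$ and $W_2=((2223)^3\,3)^3\,334$. The prefixes of $W_2$ with curling number $1$ have lengths $0,1,4,5,14,18,42$. Therefore
$$|W_1|=64+16\cdot1+8\cdot4+4\cdot5+2\cdot14+18+42=220.$$

**The case $n\ge5$.** For $2\le q\le n$, the word $W_{q-1}$ consists of $q^{c_q}$ factors, each a single letter followed by a gap. Each factor has length between $1$ and $|W_q|+1$, and the first has length $1$. Hence
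$$q^{c_q}\le|W_{q-1}|,\qquad |W_{q-1}|+1\le q^{c_q}\bigl(|W_q|+1\bigr).$$
Since $|W_n|=1$, it follows that
$$2^{c_2}\le g(n)<2^{c_2}\cdot2\prod_{q=3}^n q^{c_q}.\tag{6}$$

By (5), $c_m>2^{c_{m+1}-1}\ge c_{m+1}$. So $c_3$ is the largest of $c_3,\dots,c_n$, and
$$c_3\ge c_{n-2}>(n-2)^{n-2}\ge3^{n-2}>n^2.$$
Consequently
$$2\prod_{q=3}^n q^{c_q}\le n^{nc_3}\le2^{n^2c_3}\le2^{c_3^2}\le2^{2^{c_3}}.$$
Also $2^{c_3-1}<c_2\le2^{c_3}$ by (5). Substituting these bounds in (6) gives
$$2^{2^{c_3-1}}<g(n)<2^{2^{c_3+1}}.$$
This is the case $m=3$ of
$$E_m(c_m-1)<g(n)<E_m(c_m+1).\tag{7}$$

Since the $c_m$ are integers, (5) gives
$$m^{c_{m+1}-1}\le c_m-1\qquad\text{and}\qquad c_m+1\le m^{c_{m+1}+1}.$$
As $E_{m+1}(x)=E_m(m^x)$, inequality (7) passes from $m$ to $m+1$. In particular it holds for $m=n-2$, where $c_m=h$. This proves Theorem 2, and with it Theorem 1. ∎
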